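\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\P}{{\mathbf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Sc}{{\mathbb S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[On Fano schemes]{On the Torelli problem and projective normality for Fano schemes}
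\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
We show that a complete intersection of hypersurfaces of degree at least three
can be recovered from its polarised Fano scheme of $r$-planes, whenever that
scheme has the expected dimension and is not finite. In dimension at least two,
and apart from three families of cubics, the abstract scheme suffices. We also
find the optimal lower bounds on the ambient dimension which force a Fano scheme
to be projectively normal, or arithmetically Cohen-Macaulay.}
\bigskip

Let $X \subseteq \P^n$ be defined by forms of degrees $d_1, \dots, d_s$. The
$r$-planes lying on $X$ are parametrised by a closed subscheme $F_r(X)$ of the
Grassmannian, called the Fano scheme. This paper treats two questions: whether
$F_r(X)$ determines $X$, and how large $n$ must be for its Pl\"ucker embedding
to be projectively normal. The first has a known answer for lines on cubics
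(see \cite{Charles}). For the second, sufficient conditions are given in
\cite{DM,Kuchle}.

The next section fixes the notation, recalls this earlier work and describes
our results. We refer to \cite{DM} for generalities on Fano schemes, and to
\cite{Weyman} for Schur functors.

\section{Notation and Preliminaries}
We work over $\C$. Let $V$ be a vector space of dimension $n+1$, let $r \ge 1$,
and write
\[ k = r+1, \qquad q = n-r. \]
The Grassmannian $G = G(k,V)$ of $k$-dimensional subspaces has dimension $kq$.
Let $S$ and $Q$ be its tautological subbundle and quotient bundle, and let
$\O(1) = \det S^*$. For integers $\lambda_1 \ge \dots \ge \lambda_k$, the
corresponding Schur functor is denoted by $\Sc_\lambda$. We use the following
form of the Borel-Weil-Bott theorem (see \cite[\S 4.1]{Weyman}).

\begin{Theorem}[Bott]
The group $H^i(G, \Sc_\lambda S \,(m))$ is nonzero iff $i = jq$ for some
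$0 \le j \le k$ such that
\[ \lambda_j \ge m+q+j, \qquad \lambda_{j+1} \le m+j. \]
(The first condition is omitted if $j=0$, and the second if $j=k$.)
\end{Theorem}

\subsection{Definition of Fano schemes}
Fix $\bd = (d_1, \dots, d_s)$ with $2 \le d_1 \le \dots \le d_s$, and let
\[ \A = \bigoplus_i \Sym^{d_i} V^*, \qquad E = \bigoplus_i \Sym^{d_i} S^*. \]
A point $f = (f_1, \dots, f_s) \in \A$ defines an ideal $(f)$, a subscheme
$X \subseteq \P^n$, and a section of $E$. The zero scheme of this section is
$F = F_r(X)$, and we call $(n,\bd,r)$ its \emph{type}. Define
\[ e_j = \sum_i \binom{d_i+j-1}{d_i}, \qquad \psi(j) = j(q-k+j) - e_j. \]
Then $E$ has rank $e = e_k$, and the expected dimension of $F$ is
$\delta = kq-e = \psi(k)$. The second difference of $\psi$ at $j$ is
$2 - \sum_i \dim \Sym^{d_i-2} \C^{j+1}$, so $\psi$ is concave on
$\{1, \dots, k\}$ when $\bd \neq (2)$.

\emph{Throughout the paper, $F$ is assumed to be nonempty of dimension
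$\delta \ge 1$.} If $\delta \ge 1$ and $\bd \neq (2)$, this holds for general
$f$ (see \cite[Th.~2.1]{DM}). We do not require $X$ or $F$ to be smooth, or
even reduced. The scheme $F$ is a local complete intersection, with
\[ \omega_F = \O_F(c), \qquad c = \sum_i \binom{d_i+r}{r+1} - n - 1. \]
Its ideal sheaf $\I \subseteq \O_G$ has the Koszul resolution
\[ 0 \lra \wedge^e E^* \lra \dots \lra \wedge^2 E^* \lra E^* \lra \I \lra 0. \]
Thus, for a vector bundle $\cV$ on $G$, we have $H^i(\I \otimes \cV) = 0$
provided that
\begin{equation} \label{koszul}
H^{i+p-1}(G, \wedge^p E^* \otimes \cV) = 0
\end{equation}
for all $p \ge 1$. If (\ref{koszul}) holds for $i=0$ and all $p \ge 2$, then
$H^0(E^* \otimes \cV) \to H^0(\I \otimes \cV)$ is surjective.

The space $\bigoplus_i \Sym^{d_i} \C^k$ has a basis of $e$ monomials in
variables $y_1, \dots, y_k$, where monomials from different summands count as
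distinct. If $\Sc_\lambda S$ occurs in $\wedge^p E^*$, then $\lambda$ is the sum
of the exponent vectors of $p$ distinct monomials. Writing
$w_j = \lambda_{j+1} + \dots + \lambda_k$, we deduce
\begin{align}
w_j & \ge p - e_j, \label{w.first} \\
w_1 & \ge 2p - (k+1)s. \label{w.second}
\end{align}
Indeed, only $e_j$ monomials are free of $y_{j+1}, \dots, y_k$; and for $j=1$,
only $(k-1)s$ monomials are linear in these variables. The function $\psi$ and
the estimate (\ref{w.first}) come from \cite[\S\S 2, 3]{DM}.

\subsection{Lines on cubics, and other known cases}
Let $X$ be a cubic hypersurface of dimension at least three with isolated
singularities. Altman and Kleiman \cite{AK} showed that every quadric containing
$F_1(X)$ contains $G$. Charles \cite{Charles} combined this with Chow's theorem
on automorphisms of $G$. He proved that any projective isomorphism between two
such Fano schemes comes from an isomorphism of the cubics, and used this to give
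a new proof of the Torelli theorem for cubic fourfolds. We will follow his way of
recovering $G$.

For general types, Debarre and Manivel \cite[Th.~4.1]{DM} proved that if
$q \ge e$, then $F$ is projectively normal and $H^0(\I(m)) = 0$ for $m < d_1$.
However, $\delta$ is already positive for $q > e/k$. In much of the intervening
range the $r$-planes do not even cover $X$.

K\"uchle \cite{Kuchle} proved projective normality when $X$ is a general
hypersurface and $c<0$, and showed that it fails for the lines on a cubic
threefold. Both \cite{DM} and \cite{Kuchle}, like the earlier work of Borcea
\cite{Borcea}, bound the partitions occurring in a resolution and then apply
Bott's theorem. Chipalkatti and Geramita \cite[\S 4]{CG} use this technique to
show that certain degeneracy loci are arithmetically Cohen-Macaulay. We use it in
\S \ref{low.degree} and \S \ref{section.acm}.

\subsection{Summary of results}
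In sections 2 and 3 we are mainly concerned with the case $d_1 \ge 3$. Section 2
determines the equations of $F$ in low degrees, for every $\delta \ge 1$. In
section 3 we deduce that the pair $(F, \O_F(1))$ determines $n$, $r$ and
$X \subseteq \P^n$. If $\delta \ge 2$, then so does $F$ alone, provided we exclude
three types (Theorem \ref{torelli}).

Section 4 allows arbitrary $\bd$, and its theorems do not depend on sections 2
and 3. We show that $F$ is always projectively normal if
\[ n-r > \sum_i \binom{d_i+r-1}{r}, \]
and never if equality holds (Theorem \ref{normality}). The bound of \cite{DM} is
$n-r \ge \sum_i \binom{d_i+r}{r}$. Theorem \ref{acm} gives a bound which is
optimal in the same sense for the Cohen-Macaulay property. The cases left
undecided are listed in Remark \ref{remark.open}.

\section{Equations of low degree} \label{low.degree}
In this section $d_1 \ge 3$. Since $kq > e \ge \binom{k+2}{3}$, we have
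\[ q > \frac{(k+1)(k+2)}{6} = 2k-3 + \frac{(k-4)(k-5)}{6}. \]
In particular $q \ge 3$ if $k=2$, and in all cases
\begin{equation} \label{q.bound}
q \ge 2k-2, \qquad q \ge k+1.
\end{equation}

\begin{Proposition} \label{equations}
Assume $d_1 \ge 3$.
\begin{enumerate}
\item[(a)] The map $H^0(\O_G(m)) \to H^0(\O_F(m))$ is bijective for $m=0,1$, and
injective for $m=2$.
\item[(b)] For $t \le d_s$, the kernel of $\Sym^t V^* \to H^0(F, \Sym^t S^*)$ is
the graded piece $(f)_t$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Pieri's rule and Bott's theorem, $H^0(E^*(2)) = 0$, and
\[ \Hom(E, \Sym^t S^*) = \bigoplus_i \Sym^{t-d_i} V^* \]
acting by multiplication. So it is enough to check (\ref{koszul}) in three
situations: $i=1$, $p \ge 1$ and $\cV = \O$ or $\O(1)$; $i=0$, $p \ge 2$ and
$\cV = \O(2)$; and $i=0$, $p \ge 2$ and $\cV = \Sym^t S^*$.

The summands of $\Sc_\lambda S \otimes \Sym^t S^*$ arise by lowering the entries
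of $\lambda$ by a total of $t$. Moreover $p \le e < kq$. By Bott's theorem, it
suffices to rule out a summand $\Sc_\lambda S$ of $\wedge^p E^*$ and an index
$1 \le j \le k-1$ satisfying one of the following:
\begin{enumerate}
\item[(i)] $p = jq$ and $\lambda_{j+1} \le j+1$;
\item[(ii)] $p = jq+1$ and $\lambda_{j+1} \le j+2$;
\item[(iii)] $p = jq+1$ and $w_j \le j(k-j) + d_s$.
\end{enumerate}
By (\ref{w.first}), these respectively imply
\begin{equation} \label{psi.small}
\psi(j) \le k-j, \qquad \psi(j) < 2(k-j), \qquad \psi(j) < d_s.
\end{equation}

\emph{Case 1: $\bd \neq (3)$.} Let $\theta = \sum_i (d_i^2-1)/6$. Then
$\theta \ge 5/2$ and $2(\theta-1) \ge d_s - 1$. The quotient $e_j/j$ is a
polynomial in $j$ with positive coefficients, hence convex, and
$e_3/3 - e_2/2 = \theta$. Therefore
\begin{equation} \label{convex}
q > e_k/k \ge e_j/j + (k-j)\,\theta \qquad \text{for $2 \le j \le k$.}
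\end{equation}
For $2 \le j \le k-1$, this gives
\[ \psi(j) > j(k-j)(\theta-1) \ge \max \, \{3(k-j), \, d_s-1\}, \]
which contradicts each inequality in (\ref{psi.small}).

Now let $j=1$, and write $u = 2q - (k+1)s$. From (\ref{convex}) at the index $2$,
\[ u > \sum_i \Big( d_i - 2 + (k-2) \frac{d_i^2-4}{3} \Big)
   \ge \sum_i (d_i-2) + 3(k-2). \]
Since $\sum_i (d_i-2) \ge \max \, \{2, \, d_s+s-3\}$, we get
\begin{equation} \label{u.bound}
u \ge 3(k-1), \qquad u+2 \ge d_s + s + 3(k-2).
\end{equation}
By (\ref{w.second}), $w_1 \ge u$ in (i), and $w_1 \ge u+2$ in (ii) and (iii).
The first inequality in (\ref{u.bound}) rules out (i) and (ii). The second rules
out (iii), unless $k=2$ and $s=1$. In that case $2q \ge d_1+2$, and the $q+1$
monomials have distinct degrees in $y_2$. Hence
$w_1 \ge q(q+1)/2 \ge 2q > d_1+1$, and (iii) fails again.

\emph{Case 2: $\bd = (3)$.} First let $2 \le j \le k-1$. By (\ref{q.bound}),
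$\psi(2) = 2(q-k) \ge 2(k-2)$. Since $\psi(k) > 0$, concavity gives
$\psi(j) \ge 2(k-j)$, with strict inequality if $j>2$. This rules out (i) and
(ii). It also rules out (iii), unless $(k,q,j) = (3,4,2)$. In that case $\lambda$
comes from nine of the ten ternary cubic monomials. Hence $w_2 \ge 10-3 = 7$,
whereas (iii) requires $w_2 \le 5$.

Now let $j=1$, so that $w_1 \ge 2p-k-1$. In (iii), this and (\ref{q.bound}) give
$w_1 \ge k+3$, a contradiction. Similarly (i) forces $(k,q) = (3,4)$, and (ii)
forces $q = 2k-2$ with $k \ge 3$. In both of these cases equality holds in
(\ref{w.second}), and $\lambda_2 = \dots = \lambda_k$.

The highest weight vector of the summand is then invariant under $SL_{k-1}$
acting on $y_2, \dots, y_k$. Each of its terms is the wedge of all $k$ monomials
divisible by $y_1^2$ with $l = p-k$ monomials which are linear in $y_1$. Hence
$\wedge^l (\Sym^2 \C^{k-1})$ has a nonzero $SL_{k-1}$-invariant, where $l = 1$ in
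(i) and $l = k-1$ in (ii). But in every partition occurring in
$\wedge^l \Sym^2$, the first row is longer than the first column by exactly one
(see \cite[Prop.~2.3.9]{Weyman}). A rectangle with $k-1$ rows can thus occur only
if $2l = k(k-1)$. This is impossible, because $l \le k-1$ and $k \ge 3$.
\end{proof}

\section{The Torelli theorem for Fano schemes}
\subsection{The Picard group}
To recognise $\O_F(1)$ among the line bundles on $F$, we need some integral
homology. Let
\[ \mu = \min \, \{ \psi(j) : 1 \le j \le k \}. \]
For smooth $F$ and rational coefficients, part (a) below is
\cite[Th.~3.4]{DM}. The argument for it adapts the proof of Sommese's Lefschetz
theorem (see \cite[\S 7.1]{Laz}). Quadratic equations are allowed in this lemma.

\begin{Lemma} \label{picard}
\begin{enumerate}
\item[(a)] $H_i(G,F;\Z) = 0$ for $i \le \mu$.
\item[(b)] If $\mu \ge 2$, then $c_1: \Pic F \to \Hom(H_2(F,\Z),\Z)$ is
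injective, and $c_1(\O_F(1))$ is a surjective homomorphism.
\item[(c)] If $\mu \ge 3$, then $\Pic F$ is generated by $\O_F(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Regard $f$ as a linear form on $\A^* = \bigoplus \Sym^{d_i} V$, and let $T$ be
the affine hyperplane on which it equals $1$. Define
\[ Y = \{ (\Lambda, z) \in G \times T : \, z \in \textstyle\bigoplus
   \Sym^{d_i} \Lambda \}. \]
Then $Y$ is an affine space bundle over $G \setminus F$, and the projection
$\pi: Y \to T$ is proper. The pairs $(\Lambda, \Lambda')$ which meet in dimension
$j$ have codimension $j(q-k+j)$ in $G \times G$. Over such a pair, the fibre of
$Y \times_T Y$ has dimension at most $e_j - 1$, and is empty if $j=0$. Hence
\[ \dim \, Y \times_T Y \le D := 2kq - 1 - \mu. \]

Let $\ell$ be a prime. The constructible sheaf $R^i \pi_* (\Z/\ell)$ is supported
where the fibres have dimension at least $i/2$, so its support has dimension at
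most $D-i$. On an affine variety, a constructible sheaf has no cohomology above
the dimension of its support (see \cite[Th.~3.1.13]{Laz}). By the Leray spectral
sequence, $H^i(G \setminus F, \Z/\ell) = H^i(Y, \Z/\ell) = 0$ for $i > D$. By
Lefschetz duality, $H_i(G,F;\Z/\ell) = 0$ for $i \le \mu$. As $\ell$ is
arbitrary, (a) follows.

Assume $\mu \ge 2$. If $H^{p+1}(\wedge^p E^*) \neq 0$, then $p = jq-1$ for some
$j \ge 1$, and some summand has $w_j \le j(k-j)$. By (\ref{w.first}) this gives
$\psi(j) \le 1$, which is false. Thus $H^2(\I) = 0$ and $H^1(\O_F) = 0$, so the
exponential sequence embeds $\Pic F$ into $H^2(F,\Z)$. By (a), $H_1(F,\Z) = 0$,
and the map $H_2(F,\Z) \to H_2(G,\Z) = \Z$ is surjective. It is bijective if
$\mu \ge 3$. This proves (b) and (c).
\end{proof}

Call a type \emph{exceptional} if it is that of the lines on a cubic threefold,
the lines on a cubic fourfold, or the planes on a cubic fivefold.

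\begin{Lemma} \label{mu.bound}
Assume that $d_1 \ge 3$, $\delta \ge 2$, and the type is not exceptional. Then
$\mu \ge 2$. If moreover $c=0$, then $\mu \ge 3$.
\end{Lemma}

\begin{proof}
By concavity, $\mu = \min \{ \psi(1), \delta \}$, where $\psi(1) = q-k+1-s$. If
$\bd = (3)$, then (\ref{q.bound}) shows that $\psi(1) \ge 2$ unless
$(k,q) = (2,3)$ or $(3,4)$. Both are exceptional. If $\bd \neq (3)$, then
(\ref{u.bound}) gives
\[ 2\psi(1) = u + (k-1)(s-2) \ge (k-1)(s+1). \]
This suffices unless $k=2$ and $s=1$. In that case $2q = \delta + d_1 + 1 \ge 7$,
so $\psi(1) = q-2 \ge 2$.

If $c=0$, then $n+1 = \sum_i \binom{d_i+k-1}{k} \ge 3e/k$, so that
$\delta \ge 2e - k^2 \ge 4$. Moreover $\psi(1) = n+2-2k-s \ge (k^2-k+2)/2$, with
equality only for $\bd = (3)$. Thus $\psi(1) \ge 3$, except for the lines on a
cubic fourfold.
\end{proof}

\subsection{Recovering the equations}
Let $F' = F_{r'}(X')$ be a second Fano scheme, of type $(n',\bd',r')$, defined by
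forms $f'$ on a vector space $V'$. It too is assumed to have its expected
dimension.

\begin{Theorem} \label{torelli}
Assume that all the $d_i$ and $d_i'$ are at least $3$, and let
$\varphi: F \to F'$ be an isomorphism of schemes over $\C$.
\begin{enumerate}
\item[(a)] If $\varphi^* \O_{F'}(1) \simeq \O_F(1)$, then $n=n'$, $r=r'$, and
$\varphi$ is induced by a unique projective transformation $\P V \to \P V'$. This
transformation identifies $(f)$ with $(f')$, and hence $X$ with $X'$.
\item[(b)] If $\delta \ge 2$ and neither type is exceptional, then the hypothesis
of (a) is always satisfied.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{equations}(a), both Fano schemes have only constant regular
functions, and both are embedded by complete linear systems. So in (a), $\varphi$
extends uniquely to a projective isomorphism
$\P(\wedge^k V) \to \P(\wedge^{k'} V')$. By the same proposition, the quadrics
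containing $F$ are exactly those containing $G$, and these cut out $G$. The same
holds for $F'$, so the extension carries $G$ onto the second Grassmannian.

Comparing dimensions and canonical classes, $kq = k'q'$ and $k+q = k'+q'$. By
(\ref{q.bound}), $k<q$ and $k'<q'$, so $(k,q) = (k',q')$. Chow's theorem
\cite{Chow} says that the automorphism group of $G$ is $PGL(V)$ when $k \neq q$.
Hence our isomorphism comes from a unique projective transformation.

We may now assume that $V = V'$ and $F = F'$ as subschemes of $G$, and by symmetry
that $d_s \le d'_{s'}$. By Proposition \ref{equations}(b), the ideals $(f)$ and
$(f')$ agree in degrees up to $d_s$. Thus $(f)$ is generated by those $f_i'$ which
have degree at most $d_s$, and these already define $F'$. If any $f_i'$ were left
out, then $F'$ would be the zero scheme of a section of a bundle whose rank is
less than the codimension of $F'$. This is impossible, so $(f) = (f')$. Part (a)
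is proved.

For (b), let $h = c_1(\O_F(1))$ and $h' = c_1(\varphi^* \O_{F'}(1))$. By Lemmas
\ref{picard} and \ref{mu.bound}, both are surjections $H_2(F,\Z) \to \Z$. They are
also proportional. If $c \neq 0$, this follows from
$\varphi^* \omega_{F'} \simeq \omega_F$; and if $c=0$, from Lemma
\ref{picard}(c). Hence $h' = \pm h$, and the sign is positive because both bundles
are ample. By Lemma \ref{picard}(b), the two bundles are isomorphic.
\end{proof}

\begin{Corollary}
Assume that all degrees are at least $3$, and that $F, F'$ have dimension at
least $2$ and are not of exceptional type.
\begin{enumerate}
\item[(a)] The automorphism group of $F$ is the stabiliser of $(f)$ in $PGL(V)$.
\item[(b)] If $F, F'$ are smooth and birational, and $c, c' > 0$, then $X$ and $X'$
are projectively equivalent.
\item[(c)] The same holds if $F, F'$ are smooth, $c \neq 0$, and their bounded
derived categories of coherent sheaves are equivalent.
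\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) is the case $F = F'$ of the theorem. In (b), each variety is its own
canonical model, so $F \simeq F'$. In (c), $F \simeq F'$ because a smooth
projective variety with ample canonical or anticanonical bundle is determined by
its derived category \cite{BO}.
\end{proof}

\begin{Example}
The lines on a general quartic threefold form a curve, and sweep out only a
surface. Nevertheless this curve, with its Pl\"ucker line bundle, determines the
quartic. The lines on a general hypersurface of degree $2n-5$ in $\P^n$,
$n \ge 5$, form a surface of general type. Among hypersurfaces whose lines form a
smooth surface, the function field of that surface determines the hypersurface.
\end{Example}

\section{Projective normality of Fano schemes}
We return to arbitrary degrees $d_i \ge 2$. Since $G$ is projectively normal, $F$
is so iff $H^0(\O_G(m)) \to H^0(\O_F(m))$ is surjective for all $m \ge 0$. (No
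condition on the singularities of $F$ is implied.)

\subsection{The optimal bound}
Define
\[ B = \bigoplus_i \Sym^{d_i-1} S^*, \qquad
   a = \operatorname{rank} B = \sum_i \binom{d_i+r-1}{r}. \]
Directional derivatives give a map $V \otimes \O_G \to B$, sending $v$ to
$(\partial_v f_1, \dots, \partial_v f_s)$. Along $F$ it vanishes on $S$, so it
induces
\[ \gamma: Q|_F \lra B|_F. \]
The derivative of our section of $E$ along $F$ is the map
\begin{equation} \label{derivative}
df: T_G|_F = (S^* \otimes Q)|_F \lra E|_F, \qquad
x \otimes v \longmapsto x \, \gamma(v).
\end{equation}

\begin{Theorem} \label{normality}
\begin{enumerate}
\item[(a)] If $n-r > a$, then $H^0(G, \Sc_\lambda S) \to H^0(F, \Sc_\lambda S)$
is surjective for every $\lambda$. In particular, $F$ is projectively normal.
\item[(b)] If $n-r \le a$, then the section $\wedge^q \gamma$ of
$\wedge^q B \,(-1)|_F$ does not extend to $G$.
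\item[(c)] If $n-r = a$, then $F$ is not projectively normal. Surjectivity fails
in degree $m = \sum_i \binom{d_i+r-1}{r+1} - 1$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of (a)]
For $0 \le j \le k$, let $\Phi_j \subseteq G(j,V)$ be the set of subspaces on
which all the $f_i$ vanish. We claim that
\begin{equation} \label{lower.fano}
\dim \Phi_j \le j(n+1-j) - e_j.
\end{equation}
For $j=k$ this is our standing assumption. Given $\Pi \in \Phi_{j-1}$, the members
of $\Phi_j$ containing $\Pi$ are cut out in $\P(V/\Pi) = \P^{n+1-j}$ by
$e_j - e_{j-1}$ forms of positive degree. Now $e_j - e_{j-1} \le a < n+1-j$, so
such members exist. Counting pairs $\Pi \subset \Lambda$ in two ways,
\[ \dim \Phi_{j-1} + (n+1-j) - (e_j - e_{j-1}) \le \dim \Phi_j + j-1. \]
The claim follows by descending induction.

Let $M = \Hom(\C^k, V)$. Let $Z \subseteq M$ be the scheme of maps $v$ such that
$f_i \circ v = 0$ for all $i$; it is defined by $e$ equations. Denote by $M^\circ$
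and $Z^\circ$ the open subsets of injective maps. They are the frame bundles of
$S$ over $G$ and $F$, so $\dim Z^\circ = \delta + k^2 = \dim M - e$. For $j<k$,
the maps of rank $j$ in $Z$ form a set of dimension $\dim \Phi_j + jk$. By
(\ref{lower.fano}), this is smaller than $\dim M - e$ by at least
\[ (k-j)(n+1-j) - (e-e_j) \ge (k-j)(q+1-a) \ge 2. \]
Hence $Z$ is a complete intersection, and $Z \setminus Z^\circ$ has codimension at
least two in it. As $Z$ is Cohen-Macaulay, every regular function on $Z^\circ$
extends to $Z$, and then to $M$. Thus
$H^0(\O_{M^\circ}) \to H^0(\O_{Z^\circ})$ is a surjection of $GL_k$-modules. The
induced maps on the multiplicity spaces of irreducible modules are the restriction
maps in the statement.
\end{proof}

For (b) we let $f$ vary. Let $\K \subseteq \A \times G$ be the universal Fano
scheme, which is a vector bundle over $G$. Write $F_f$ for its fibre over
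$f \in \A$. Our standing assumption implies $c_e(E) \neq 0$. Hence every $F_f$ is
nonempty, and a general one is smooth of dimension $\delta$. Let $\A^\circ$ be the
open set where $\dim F_f = \delta$. Since $\K$ is irreducible, the complement of
$\A^\circ$ has codimension at least two.

Let $L = \omega_G \otimes \det E$. For $f \in \A^\circ$, twist the Koszul
resolution of $\O_{F_f}$ by $L$. Composing its $e$ connecting homomorphisms gives
\[ \Res_f: H^\delta(F_f, L) \lra H^{kq}(G, \omega_G) = \C. \]
When $F_f$ is smooth, adjunction identifies $L|_{F_f}$ with $\omega_{F_f}$. Then
$\Res_f$ is the Gysin map, i.e., integration over $F_f$ up to a nonzero constant.

\begin{Lemma} \label{residue}
Let $\cU$ be a vector bundle on $G$, and $\xi \in H^\delta(G, \cU)$. Let
$\Theta: \cU \to L$ be a map between the pullbacks to $\K$, homogeneous of degree
$l$ in $f$. Then the function $f \mapsto \Res_f(\Theta_f \, \xi)$ on $\A^\circ$
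is constant if $l=e$, and zero if $l<e$.
\end{Lemma}

\begin{proof}
The universal Koszul resolution on $\A^\circ \times G$ remains exact on every
fibre. Its connecting maps therefore commute with restriction to fibres, and so
the function is regular. Replacing $f$ by $zf$, with $z \in \C^*$, multiplies each
Koszul differential by $z$. Hence $\Res_{zf} = z^{-e} \Res_f$, and the function is
homogeneous of degree $l-e$. It extends across a set of codimension two to a
polynomial on $\A$, and the lemma follows.
\end{proof}

For a partition $\nu$ with at most $k$ rows and $q$ columns, let $\sigma_\nu$ be
the Schubert class of codimension $|\nu|$ on $G$.

\begin{Lemma} \label{schubert}
If $q \le a$, then $\int_F \sigma_\nu \neq 0$ for some partition $\nu$ of $\delta$
with at most $k-1$ rows.
\end{Lemma}

\begin{proof}
The class of $F$ is $c_e(E)$, so we may take $f$ to be general. At a fixed
$\Lambda \in G$, every linear map $Q_\Lambda \to B_\Lambda$ arises as $\gamma$ for
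some $f$ vanishing on $\Lambda$. As $q \le a$ and $\K$ is irreducible, $\gamma$ is
injective at some point $\Lambda$ of the smooth scheme $F$.

Consider the variety of flags $\Pi \subset \Lambda$ with $\dim \Pi = k-1$, and its
projections $\pi_1, \pi_2$ to $G(k-1,V)$ and $G$. The tangent space to a fibre of
$\pi_1$ is $x \otimes Q_\Lambda$, where $x \in \Lambda^*$ defines $\Pi$. By
(\ref{derivative}), $df$ is injective on this space. So the restriction of $\pi_1$
to $\pi_2^{-1}(F)$ is an immersion somewhere. If $h$ is the hyperplane class of
$G(k-1,V)$, it follows that
\[ \int_F \pi_{2*} \pi_1^* \, h^{\delta+k-1} > 0. \]
A Schubert variety in $G(k-1,V)$ is defined by conditions
$\dim (\Pi \cap V_i) \ge i$ for $1 \le i \le k-1$, where
$V_1 \subset \dots \subset V_{k-1}$ are fixed subspaces. Its transform under
$\pi_2 \pi_1^{-1}$ is defined by the same $k-1$ conditions on $\Lambda$. Hence
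$\pi_{2*} \pi_1^*$ takes values in the span of those $\sigma_\nu$ for which
$\nu_k = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normality}, (b) and (c)]
Choose $\nu$ as in Lemma \ref{schubert}. Cauchy's formula decomposes
$\Omega_G^\delta = \wedge^\delta (S \otimes Q^*)$. One of the summands is
$\cU = \Sc_\nu S \otimes \Sc_{\nu'} Q^*$, where the prime denotes the conjugate
partition. By a theorem of Kostant \cite{Kostant}, the class
$\sigma_\nu \in H^\delta(\Omega_G^\delta)$ lies in the summand $H^\delta(\cU)$.

Let $\kappa_i = q - \nu_{k+1-i}$, so that $|\kappa| = e$. Under the isomorphism
$\Omega_G^\delta \simeq \wedge^e T_G \otimes \omega_G$, the bundle $\cU$ becomes
the summand $\Sc_\kappa S^* \otimes \Sc_{\kappa'} Q \otimes \omega_G$. The maps
$\gamma$ and $df$ are defined on all of $\K$, and are linear in $f$. Let
$\Theta: \cU \to L$ be the restriction of $\wedge^e df \otimes 1$; it has degree
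$e$. On a smooth fibre, $\wedge^e df \otimes 1$ is the restriction of
$\delta$-forms from $G$ to $F_f$. By the two lemmas,
\begin{equation} \label{nonzero}
\Res_f(\Theta_f \, \sigma_\nu) \neq 0 \qquad \text{for every $f \in \A^\circ$.}
\end{equation}

Since $\nu_k = 0$, the first column of $\kappa'$ has length $q$. Let $\rho$ be the
partition of $e-q$ obtained by deleting it. There is a surjection of functors
$\wedge^q \otimes \Sc_\rho \to \Sc_{\kappa'}$, which is an isomorphism on the rank
$q$ bundle $Q$. By (\ref{derivative}) and the naturality of Cauchy's formula,
$\Theta$ is the twist by $\omega_G$ of a composite
\[ \Sc_\kappa S^* \otimes \wedge^q Q \otimes \Sc_\rho Q
   \xrightarrow{\, 1 \otimes \wedge^q \gamma \otimes \Sc_\rho \gamma \,}
   \Sc_\kappa S^* \otimes \wedge^q B \otimes \Sc_\rho B \lra \det E, \]
whose second arrow does not depend on $f$.

Suppose that for some $f_0 \in \A^\circ$, the section $\wedge^q \gamma$ is the
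restriction of a map $\tau: \wedge^q Q \to \wedge^q B$ on $G$. Substitute this
fixed $\tau$ for $\wedge^q \gamma$ in the composite. We obtain a map $\Theta'$ on
$\K$ of degree $e-q$, which agrees with $\Theta$ over $f_0$. Lemma \ref{residue}
gives $\Res_{f_0}(\Theta'_{f_0} \, \sigma_\nu) = 0$, contradicting
(\ref{nonzero}). This proves (b). If $q=a$, then $\wedge^q B\,(-1)$ is the line
bundle $\O(m)$, and (c) follows.
\end{proof}

\begin{Example}
For the lines on a cubic threefold, $q=a=3$ and $m=2$. Thus (c) recovers
\cite[Ex.~4.11]{Kuchle}. For the $r$-planes on a smooth quadric in $\P^{2r+1}$, it
gives $m=0$, which reflects the two rulings.
\end{Example}

\begin{Example}
Let $r \ge 3$, and let $X$ be an intersection of $r$ quadrics in $\P^{r(r+2)}$
such that $F$ is smooth. Here
\[ q = a = r(r+1), \quad \delta = r^2(r+1)/2, \quad c = -1, \quad
   \psi(1) = r(r-1). \]
By Lemma \ref{picard}, $\Pic F$ is generated by the very ample bundle
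$\omega_F^{-1} = \O_F(1)$. The concave function $\psi(j) - (k-j)$ is positive at
$j=1$ and $j=k$. So case (i) in the proof of Proposition \ref{equations} cannot
occur, and $H^1(\I(1)) = 0$. By (c), the anticanonical ring of $F$ is not
generated in degree one. K\"uchle \cite[Question 7.1]{Kuchle} asked for Fano
manifolds with these properties. The smallest of ours has dimension $18$.
\end{Example}

\subsection{The Cohen-Macaulay property} \label{section.acm}
For $1 \le j \le k-1$, define
\[ b_j = \sum_i \; \max_{u+v = d_i-1} \binom{u+j}{j} \binom{v+k-j}{k-j},
   \qquad b = \max_j \, b_j, \]
where $u, v \ge 0$. Taking $j=1$ and $u=0$ shows that $b \ge a$.

\begin{Theorem} \label{acm}
If $n-r > b$, then $F$ is arithmetically Gorenstein. If $n-r = b$, then $F$ is not
arithmetically Cohen-Macaulay.
\end{Theorem}

\begin{proof}
For $\alpha \in \Z^k$, let $\ell_j(\alpha)$ be the mean of the first $j$ entries
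minus the mean of the last $k-j$. Fix $d$, and put
$g_t = \binom{t+j-1}{j} \binom{d-t+k-j}{k-j}$, so that $g_0 = g_{d+1} = 0$. Sum
$\ell_j$ over the monomials of degree $d$ which have degree $t$ in
$y_1, \dots, y_j$. By Pascal's rule, the result is
\[ \Big( \frac{t}{j} - \frac{d-t}{k-j} \Big)
   \binom{t+j-1}{j-1} \binom{d-t+k-j-1}{k-j-1} = g_t - g_{t+1}. \]
The first factor increases with $t$, so the positive terms add up to
$\max_t g_t$. Thus $b_j$ is the sum of the positive values of $\ell_j$ on our $e$
monomials. Consequently, every summand $\Sc_\lambda S$ of $\wedge^p E^*$ satisfies
\begin{equation} \label{gap}
\lambda_j - \lambda_{j+1} \le \ell_j(\lambda) \le b_j \le b.
\end{equation}

If $q>b$, then by Bott's theorem $\wedge^p E^*(m)$ has cohomology only in degrees
$0$ and $kq$. By (\ref{koszul}), $H^i(\I(m)) = 0$ for $1 \le i \le \delta$ and all
$m \in \Z$. Since $G$ is arithmetically Cohen-Macaulay, so is $F$. It is
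arithmetically Gorenstein because $\omega_F = \O_F(c)$.

Now let $q=b$. By Theorem \ref{normality}(c), we may assume $q>a$; note that
$a \ge k$. Choose $j$ with $b_j = b$, and let $p$ be the number of monomials on
which $\ell_j$ is positive. Their span is preserved by the stabiliser of
$\langle y_1, \dots, y_j \rangle$. So their wedge is a highest weight vector, and
its weight $\lambda$ is constant on the first $j$ and on the last $k-j$ entries.
Hence $\lambda_j - \lambda_{j+1} = q$. For $m = \lambda_{j+1} - j$, Bott's theorem
gives
\[ H := H^{jq}(\wedge^p E^*(m)) \neq 0. \]
Each variable divides exactly $a$ monomials. Therefore $p \le ja$ and
$e-p \le (k-j)a$, and so $i = jq-p$ satisfies $0 < i < \delta$. It is enough to
show that $H^i(\O_F(m)) \neq 0$.

Let $R$ be the coordinate ring of $\A$. By \cite[Th.~5.1.2, 5.4.1]{Weyman}, the
derived direct image of $\O_\K(m)$ on $\A$ is represented by a
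$GL(V)$-equivariant complex of graded free modules
\[ C^t = \bigoplus_{j'q - p' = t} H^{j'q}(\wedge^{p'} E^*(m)) \otimes R(-p'). \]
As $\K$ is flat over $\A^\circ$, its fibre at $f$ computes the cohomology of
$\O_F(m)$. We claim that all components of the differential into or out of
$H \otimes R(-p)$ are zero.

A component from a summand of index $j'$ to one of index $j''$ has degree
$(j'-j'')q+1$, so it vanishes if $j' < j''$. Summands of index $0$ occur only for
$t \le 0$, and those of index $k$ only for $t \ge \delta$. Since $0<i<\delta$, we
need only consider $0 < j'' \le j' < k$.

For such an index $j'$, Bott's theorem and (\ref{gap}) force every contributing
partition to have $j'$ parts equal to $m+q+j'$, and the other parts equal to
$m+j'$. Hence the scalars in $GL(V)$ act on the cohomology group with weight
$j'(k+q)$. The entries of the component must then have weight $(j'-j'')(k+q)$. But
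each variable of $R$ has weight at least $2$, and
\[ 2 \big( (j'-j'')q + 1 \big) > (j'-j'')(k+q). \]
This proves the claim. Thus $H$ is a direct summand of $H^i(\O_F(m))$, and the
theorem follows.
\end{proof}

\begin{Example}
For the planes on a quartic hypersurface, $a=10$ and $b=12$. The Fano scheme is
projectively normal for $n \ge 13$, but not for $n=12$. It is arithmetically
Cohen-Macaulay for $n \ge 15$, but not for $n=14$. The normality theorems of
\cite{DM} and \cite{Kuchle} require $n \ge 17$ and $n \ge 20$ respectively.

For the lines on a cubic, $b=4$. When $n=5$, the group $H$ above is the familiar
$H^2(\O_F)$ of the variety of lines on a cubic fourfold.
\end{Example}

\begin{Remark} \label{remark.open}
Theorem \ref{normality} settles exactly when the sections of all the bundles
$\Sc_\lambda S$ extend from $F$ to $G$. For $n-r<a$, however, the section in (b)
has values in a bundle of higher rank, and we do not prove that projective
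normality always fails in this range. Likewise, Theorem \ref{acm} does not cover
$n-r<b$.

Theorem \ref{torelli} does not cover quadratic equations. Its part (b) also holds
when $X$ and $X'$ are both cubic threefolds and $r=r'=1$, since then
$\omega_F = \O_F(1)$. For $\delta=1$, and for the other two exceptional types, we
obtain only the polarised statement (a).
\end{Remark}

\end{document}
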